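\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Law}{Law}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\title{Stochastic Gradient Descent in Continuous Time:\\ Sharp Rates in the Central Limit Theorem with Saddle Points}
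\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stochastic gradient descent in continuous time (SGDCT) estimates the drift of an ergodic diffusion online. Sirignano and Spiliopoulos proved a central limit theorem (CLT) for it when the objective function has one critical point and the learning rate $C_\alpha/(C_0+t)$ is large enough. This paper allows any finite number of nondegenerate critical points and every $C_\alpha>0$, and finds the rate of Gaussian approximation in every Wasserstein distance $\cW_p$. Let $\rho$ be $C_\alpha$ times the smallest Hessian eigenvalue at a local minimum, and let $\mu$ be $C_\alpha$ times the smallest sum of unstable eigenvalues at a saddle point. If the gradient flow is Morse--Smale, the noise is nondegenerate at the saddle points and $\rho>1/2$, the error in the CLT is $O(t^{-1/2}+t^{1/2-\rho}+t^{1/2-\mu/p})$, with logarithms in borderline cases. None of the three terms can be improved. For a spread-out initialization and large $C_0$, the $p$-th moment of the error generically has exact order $t^{-p/2}+t^{-\mu}$. Examples show that neither the Morse--Smale condition nor the noise condition can be dropped.
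\end{abstract}

\section{Introduction}

Stochastic gradient descent in continuous time (SGDCT) was introduced by Sirignano and Spiliopoulos \cite{SS17} to fit the drift of a diffusion while its path is being observed. In \cite{SS20} they proved a central limit theorem (CLT) when the objective function has a single critical point, and an $L^p$ convergence rate when it is strongly convex. A non-convex model usually has several local minima, separated by saddle points. We prove the CLT for such models and find its rate. The saddle points do not enter the limiting covariance. They do enter the rate, and they can destroy the $L^p$ bound of \cite{SS20}.

The data is an ergodic diffusion in $\R^m$,
\begin{equation}\label{X}
dX_t=f^*(X_t)\,dt+\sigma\,dW_t,
\end{equation}
with generator $\cL$ and invariant measure $\pi$. A bar denotes the average in $x$ with respect to $\pi$. The unknown drift $f^*$ is modeled by $f(x,\theta)$, $\theta\in\R^k$. We regard $\nabla_\theta f$ as a $k\times m$ matrix and put
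\[
J=\nabla_\theta f\,(\sigma\sigma^\top)^{-1},\qquad B=J\sigma,\qquad g(x,\theta)=\tfrac12\big|\sigma^{-1}\big(f(x,\theta)-f^*(x)\big)\big|^2 .
\]
The objective function is $\bar g$, and the algorithm is
\begin{equation}\label{alg}
d\theta_t=\alpha_tJ(X_t,\theta_t)\big(dX_t-f(X_t,\theta_t)\,dt\big)
=-\alpha_t\nabla_\theta g(X_t,\theta_t)\,dt+\alpha_tB(X_t,\theta_t)\,dW_t .
\end{equation}
We use the learning rate $C_\alpha/(C_0+t)$. To shorten formulas we start the clock at $t_0=C_0>0$, so that $\alpha_t=C_\alpha/t$.

\subsection{Contributions of this paper}

Suppose that the critical points of $\bar g$ are nondegenerate. Two exponents govern the algorithm:
\[
\rho=C_\alpha\min_{z\text{ local minimum}}\lambda_{\min}\big(\nabla^2\bar g(z)\big),\qquad
\mu=C_\alpha\min_{z\text{ saddle}}\ \sum_{\lambda_i<0}\big|\lambda_i\big(\nabla^2\bar g(z)\big)\big| .
\]
The results of \cite{SS20} concern one critical point and $\rho>1$.

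For one critical point, Theorem \ref{T:one} gives the optimal rate of Gaussian approximation in every Wasserstein distance $\cW_p$ and for every $\rho>0$. It requires neither convexity nor nondegenerate noise. When $\rho>1$, the error in the CLT is $O(t^{-1/2})$. The $L^p$ rate of \cite{SS20} follows for non-convex objectives and all $\rho>1/2$.

For several critical points, Theorem \ref{T:clt} shows that $\theta_t$ converges to a local minimum $\theta_\infty$ and that the CLT holds conditionally on $\theta_\infty$ when $\rho>1/2$. It suffices that the initial parameter has a density, or that the noise is nondegenerate at the saddle points.

The main results are Theorems \ref{T:rate} and \ref{T:lower}. Suppose that the noise is nondegenerate at the saddle points, that the gradient flow is Morse--Smale and that $\rho>1/2$. Then, apart from explicit logarithms in borderline cases,
\begin{equation}\label{intro1}
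\cW_p\Big(\Law\big(\sqrt t(\theta_t-z)\mid\theta_\infty=z\big),\ \cN\big(0,\bar\Sigma(z)\big)\Big)\le K\big(t^{-1/2}+t^{1/2-\rho}+t^{1/2-\mu/p}\big).
\end{equation}
The first two terms are attained in examples. The third is attained in every such model, provided the initialization is spread out and $C_0$ is large. In that situation, if the noise does not vanish at all the minima,
\begin{equation}\label{intro2}
\E|\theta_t-\theta_\infty|^p\asymp t^{-p/2}+t^{-\mu}.
\end{equation}
Thus the bound $Kt^{-p/2}$ of \cite{SS20} holds for $p<2\mu$ and fails for $p>2\mu$. Proposition \ref{P:examples} shows that \eqref{intro1} can fail if either the noise condition or the Morse--Smale condition is removed.

The proof has two parts. Near a minimum we couple the algorithm with a Gaussian vector, by transporting a corrected Gaussian kernel along the martingale that drives it. Away from the minima we find the tail of the time at which the algorithm is captured. For this we compare the stochastic flow of \eqref{alg} with the gradient flow in the $C^1$ norm, and estimate the volume of the set of points that have not yet been captured.

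\subsection{Literature Review}

The closest quantitative result is due to Bourguin, Dhama and Spiliopoulos \cite{BDS}. They treat scalar SGDCT with a contractive drift $f^*$ and an objective that is strongly convex with constant $C$. With $\sigma=1$ and a further restriction on $C_\alpha$, they obtain the $\cW_1$ rate $t^{-1/4}\log t$ when $CC_\alpha\ge3/4$, and $t^{1/2-CC_\alpha}$ when $1/2<CC_\alpha<3/4$. In discrete time, Zhang and Xie \cite{ZX} prove the rate $n^{-1/2}$ in $\cW_p$ when $\rho>1$. They assume uniformly ergodic data, nondegenerate noise and a unique equilibrium, and they take the $L^{2p}$ rate $n^{-1/2}$ as a hypothesis. By \eqref{intro2}, the analogous hypothesis can fail in the presence of a saddle point. Moment bounds and a CLT for globally stable recursions with Markovian noise are proved in \cite{Borkar}.

The qualitative Theorem \ref{T:clt} has well-known discrete-time counterparts. Conditional CLTs are in \cite{Pelletier,Fort}, and the regime $\rho\le1/2$ is treated in \cite{Zhang}. Avoidance of saddle points is due to Pemantle \cite{Pemantle} under a noise condition. For avoidance by random initialization see \cite{Lee,Qiu}.

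The sum of the unstable eigenvalues is a familiar exponent in dynamics. It appears in the volume estimates of Bowen and Ruelle \cite{BR} and in the correlation spectrum of Morse--Smale gradient flows \cite{DR}. Polynomial probabilities of long stays near unstable equilibria, for diffusions with small constant noise, are studied in \cite{BC,BCP}. We are not aware of earlier work that determines the effect of saddle points on the rate in a CLT for stochastic approximation.

Several tools are borrowed. The Poisson corrector comes from \cite{BMP,PV} and is used here as in \cite{SS20}, which also splits the path at a last exit time. Comparison with the gradient flow in logarithmic time is the method of \cite{Benaim}. Bounding $\cW_p$ by the velocity of a Gaussian interpolation is standard; see \cite{Bonis}. Lemma \ref{L:reg} is a minorization in the spirit of \cite{Nummelin}, obtained by the usual Cameron--Martin shifts.

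\subsection{Organization of Paper}

Section \ref{S:main} contains the conditions and the theorems. Section \ref{S:local} treats a neighborhood of a minimum, and Section \ref{S:vol} proves the deterministic volume estimates. The two are combined in Section \ref{S:proof}. Section \ref{S:insight} discusses the results and constructs the examples. Appendix \ref{S:app} collects estimates on Poisson equations, moments and the stochastic flow.

\section{Main Results}\label{S:main}

We write $|\cdot|$ for Euclidean and operator norms, $\norm{\cdot}_p$ for the norm of $L^p(\PP)$, and $(\cF_t)$ for the filtration generated by the initial values and $W$. Positive constants $K$, $c$, $q$ do not depend on time and may change between occurrences. The notation $O(t^{-\infty})$ means $O(t^{-N})$ for every $N$. Rates are stated for $t\ge t_0+2$. The first four conditions are assumed throughout.

\begin{condition}\label{C:X}
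The matrix $\sigma$ is invertible. The function $f^*$ is locally Lipschitz, has polynomial growth, and satisfies $x\cdot f^*(x)\to-\infty$ as $|x|\to\infty$. The pair $(X_{t_0},\theta_{t_0})$ is independent of $W$ and has moments of all orders.
\end{condition}

\begin{condition}\label{C:f}
The function $f$ is $C^3$ with locally H\"older third derivatives. For $0\le i\le3$, $\nabla^i_\theta f$ has polynomial growth in $(x,\theta)$.
\end{condition}

\begin{condition}\label{C:stab}
The solution of \eqref{alg} is global, and $\sup_t\norm{\theta_t}_p<\infty$ for all $p$. There are $c,R>0$ such that $\theta\cdot\nabla\bar g(\theta)\ge c|\theta|^2$ for $|\theta|\ge R$.
\end{condition}

\begin{condition}\label{C:Morse}
At every critical point $z$ of $\bar g$, the Hessian $H_z=\nabla^2\bar g(z)$ is invertible.
\end{condition}

The recurrence and growth assumptions of \cite{SS20} imply Condition \ref{C:stab}; see Lemma \ref{L:stab}. There are finitely many critical points. Let $\cM$ be the set of local minima and $\cS$ the set of all other critical points, which we call saddle points. For $z\in\cM$ put $\rho_z=C_\alpha\lambda_{\min}(H_z)$, and let $\rho=\min_{z\in\cM}\rho_z$.

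Let $v(\cdot,\theta)$ be the centered solution of $\cL v=\nabla\bar g-\nabla_\theta g$, and set
\[
\beta=B-(\nabla_xv)\sigma,\qquad \bar h(\theta)=\int\beta(x,\theta)\beta(x,\theta)^\top\pi(dx).
\]
For $z\in\cM$ define $\Phi_{t,s}=(s/t)^{C_\alpha H_z}$ and
\[
\Sigma_t(z)=\int_{t_0}^t\alpha_s^2\,\Phi_{t,s}\bar h(z)\Phi_{t,s}\,ds,\qquad
\bar\Sigma(z)=C_\alpha^2\int_0^\infty e^{-s(C_\alpha H_z-I/2)}\,\bar h(z)\,e^{-s(C_\alpha H_z-I/2)}\,ds .
\]
The second matrix is defined when $\rho_z>1/2$. It is the covariance of \cite{SS20}, with the correction of $I$ to $I/2$ noted in \cite{BDS}. The matrix $\bar\Sigma(z)/t$ equals the first integral taken over $[0,t]$. Hence $\cN(0,\Sigma_t(z))$ and $\cN(0,\bar\Sigma(z)/t)$ are at $\cW_p$ distance $O(t^{-\rho_z})$, and either may be used in the upper bounds below. Finally, let
\[
\cE_\rho(t)=\begin{cases}t^{-1},&\rho>1,\\ t^{-1}\log t,&\rho=1,\\ t^{-\rho},&0<\rho<1.\end{cases}
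\]

\begin{theorem}\label{T:one}
Suppose that $\bar g$ has a single critical point $z$. For every $C_\alpha>0$ and $p\ge1$,
\[
\cW_p\big(\Law(\theta_t-z),\ \cN(0,\Sigma_t(z))\big)\le K\cE_\rho(t).
\]
In particular, $\norm{\theta_t-z}_p$ is $O(t^{-1/2})$ if $\rho>1/2$, $O(t^{-1/2}\sqrt{\log t})$ if $\rho=1/2$, and $O(t^{-\rho})$ if $\rho<1/2$.
\end{theorem}

When saddle points are present, some randomness is needed to leave them. It can come from the initialization or from the noise.

\begin{condition}\label{C:noise}
The matrix $\bar h(z)$ is positive definite for every $z\in\cS$.
\end{condition}

\begin{theorem}\label{T:clt}
Assume either Condition \ref{C:noise}, or that $\theta_{t_0}$ is independent of $X$ and has a density. Then $\theta_t$ converges almost surely to a point $\theta_\infty\in\cM$. Conditionally on any event $\{\theta_\infty=z\}$ of positive probability, the following hold.
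\begin{enumerate}
\item If $\rho_z>1/2$, then $\sqrt t\,(\theta_t-z)\overset{d}{\to}\cN(0,\bar\Sigma(z))$.
\item If $\rho_z=1/2$, then $\sqrt{t/\log t}\,(\theta_t-z)\overset{d}{\to}\cN(0,C_\alpha^2P\bar h(z)P)$, where $P$ is the orthogonal projection onto the lowest eigenspace of $H_z$.
\item If $\rho_z<1/2$, then $t^{\rho_z}(\theta_t-z)$ is tight.
\end{enumerate}
\end{theorem}

We measure the error of Gaussian approximation by
\[
d_p(t)=\max_{z:\,\PP(\theta_\infty=z)>0}\cW_p\Big(\Law(\theta_t-z\mid\theta_\infty=z),\ \cN(0,\Sigma_t(z))\Big).
\]
On the scale of the CLT the error is $\sqrt t\,d_p(t)$. Let $W^u(z)$ and $W^s(z)$ be the unstable and stable manifolds of $z$ for the flow $\dot\theta=-\nabla\bar g(\theta)$. The next condition is the Morse--Smale condition. It is generic, and it always holds when $k=1$.

\begin{condition}\label{C:Smale}
For all $z,z'\in\cS$, the manifolds $W^u(z)$ and $W^s(z')$ intersect transversally.
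\end{condition}

For $z\in\cS$, let $\nu_z$ be the sum of the absolute values of the negative eigenvalues of $H_z$. Put $\nu=\min_{z\in\cS}\nu_z$ and $\mu=C_\alpha\nu$. Write $z\to z'$ if a nonconstant flow line runs from $z$ to $z'$. Let $\ell\ge1$ be the largest number of points with $\nu_{z_i}=\nu$ on a chain $z_1\to\cdots\to z_j$ of saddle points. Generically $\ell=1$.

\begin{theorem}\label{T:rate}
Assume that $\cS\ne\emptyset$ and that Condition \ref{C:noise} holds. Let $C_\alpha>0$ and $p\ge1$.
\begin{enumerate}
\item Under Condition \ref{C:Smale},
\begin{equation}\label{mainbound}
d_p(t)\le K\Big(\cE_\rho(t)+t^{-\mu/p}(\log t)^{(\ell-1)/p}\Big),
\end{equation}
where $\ell-1$ is replaced by $\ell$ if $\mu=p\rho$.
\item Without Condition \ref{C:Smale}, there is $\nu_0>0$, depending only on $\bar g$, such that $d_p(t)\le K(\cE_\rho(t)+t^{-C_\alpha\nu_0/p})$. In particular, the error in the CLT is $O(t^{-1/2})$ in $\cW_p$ once $C_\alpha$ is large enough.
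\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:lower}
Assume that $\cS\neq\emptyset$ and that Conditions \ref{C:noise} and \ref{C:Smale} hold. Let $\theta_{t_0}$ be independent of $X$, with a density bounded away from zero on $\{|\theta|\le R\}$, and let $C_0$ be sufficiently large. Then the following hold as $t\to\infty$, for every $p\ge1$.
\begin{enumerate}
\item We have $d_p(t)\ge c\,t^{-\mu/p}(\log t)^{(\ell-1)/p}$. This is the exact order of $d_p(t)$ when $\mu<p\min(1,\rho)$.
\item If $\rho>1/2$ and $\bar h(z)\ne0$ for some $z\in\cM$, then
\[
\E|\theta_t-\theta_\infty|^p\asymp t^{-p/2}+t^{-\mu}(\log t)^{\ell-1}.
\]
\end{enumerate}
\end{theorem}

The assumptions on $\theta_{t_0}$ and $C_0$ in Theorem \ref{T:lower} ensure that the algorithm can reach the saddle points. The remaining term and the remaining conditions are also needed.

\begin{proposition}\label{P:examples}
\leavevmode
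\begin{enumerate}
\item For each $\rho>0$ there is a model with one critical point for which $d_1(t)\ge c\,\cE_\rho(t)$ for large $t$.
\item There is a model satisfying Condition \ref{C:noise}, but not Condition \ref{C:Smale}, for which $d_p(t)\ge c\,t^{-\mu'/p}$ for large $t$, with $\mu'<\mu$ independent of $p$.
\item There is a model satisfying Condition \ref{C:Smale}, in which $\theta_{t_0}$ is independent of $X$ and has a bounded density, such that for every $C_\alpha$ we have $\E|\theta_t-\theta_\infty|\ge e^{-K\sqrt{\log t}}$ for large $t$.
\end{enumerate}
\end{proposition}

\section{Proof of the Gaussian approximation near a local minimum}\label{S:local}

Put $t_n=t_0e^{n/C_\alpha}$, so that $\alpha$ has integral one over each \emph{window} $[t_n,t_{n+1}]$. Fix $z\in\cM$. Let $\kappa=1/2$ if $\rho_z>1/2$, and $\kappa=3\rho_z/4$ otherwise. Let $\chi_z$ be a smooth function with values in $[0,1]$, equal to one near $z$ and supported in a small ball about $z$. Define the localized algorithm by $\hat\theta_{t_0}=z$ and
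\[
d\hat\theta_t=\alpha_t\chi_z(\hat\theta_t)\big[-\nabla_\theta g(X_t,\hat\theta_t)\,dt+B(X_t,\hat\theta_t)\,dW_t\big]-\alpha_t\big(1-\chi_z(\hat\theta_t)\big)H_z(\hat\theta_t-z)\,dt .
\]
It never leaves that ball. Its averaged drift is $-\alpha_t\mathsf m(\hat\theta_t-z)$, where $|\mathsf m(y)-H_zy|\le K\chi_z(z+y)|y|^2$. We take the ball so small that $y\cdot\mathsf m(y)\ge c|y|^2$ with $cC_\alpha>\kappa$.

\begin{proposition}\label{P:local}
For all $p\geq1$, $\|\hat\theta_t-z\|_p\le Kt^{-\kappa}$. Moreover, given $p$ and $t$, an extension of the probability space carries independent centered Gaussian vectors $G_n$, indexed by the $n$ with $t_n<t$, with these properties. The family $(G_i)_{i\ge n}$ is independent of $\cF_{t_n}$, the covariance of $G_n$ is $\int_{t_n}^{t_{n+1}\wedge t}\alpha_s^2\Phi_{t,s}\bar h(z)\Phi_{t,s}\,ds$, and
\[
\Big\|\hat\theta_t-z-\sum_nG_n\Big\|_p\le K\cE_{\rho_z}(t).
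\]
\end{proposition}

The proof uses the following estimate for one window, which is proved at the end of the section.

\begin{lemma}\label{L:gauss}
Let $t_0\le s_0<s_1\le e^{1/C_\alpha}s_0$ and $p\ge1$. Conditionally on $X_{s_0}=x$, the law of $\int_{s_0}^{s_1}\alpha_s\Phi_{s_1,s}\beta(X_s,z)\,dW_s$ is within $\cW_p$ distance $K(1+|x|^q)/s_0$ of the centered Gaussian law with covariance $\int_{s_0}^{s_1}\alpha_s^2\Phi_{s_1,s}\bar h(z)\Phi_{s_1,s}\,ds$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P:local}]
Let $Y_t=\hat\theta_t-z-\alpha_t\chi_z(\hat\theta_t)v(X_t,\hat\theta_t)$. As in \eqref{corrector}, It\^o's formula gives
\[
dY_t=-\alpha_t\mathsf m(Y_t)\,dt+\alpha_t\chi_z(\hat\theta_t)\beta(X_t,\hat\theta_t)\,dW_t+\alpha_t^2(\zeta_t\,dt+\zeta'_t\,dW_t),
\]
with $\zeta$ and $\zeta'$ bounded in every $L^p$. Lemma \ref{L:lyap} yields $\norm{Y_t}_p\le Kt^{-\kappa}$, and the first claim follows.

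Let $Z_t=\int_{t_0}^t\alpha_s\Phi_{t,s}\beta(X_s,z)\,dW_s$, and note that $|\Phi_{t,s}|=(s/t)^{\rho_z}$ for $s\le t$. By Duhamel's formula and the Burkholder--Davis--Gundy (BDG) inequality,
\[
\|\hat\theta_t-z-Z_t\|_p\le K\Big[t^{-1}+t^{-\rho_z}+\int_{t_0}^t\Big(\frac st\Big)^{\rho_z}s^{-1-2\kappa}ds+\Big(\int_{t_0}^t\Big(\frac st\Big)^{2\rho_z}s^{-2-2\kappa}ds\Big)^{1/2}\Big]\le K\cE_{\rho_z}(t).
\]
The first integral accounts for $\mathsf m(Y_s)-H_zY_s$ and $\zeta_s$. The second accounts for $\chi_z(\hat\theta_s)\beta(X_s,\hat\theta_s)-\beta(X_s,z)$ and $\zeta'_s$.

Let $\xi_n$ be the part of $Z_t$ that comes from $[t_n,t_{n+1}\wedge t]$. Its conditional law given the past depends only on $X_{t_n}$. Choose an optimal coupling of this law with the required Gaussian law, measurably in $X_{t_n}$ \cite[Corollary 5.22]{Villani}. Realize $G_n$ as a function of $X_{t_n}$, $\xi_n$ and a new independent uniform variable. Then $G_n$ is independent of $\cF_{t_n}$ and the earlier uniform variables together, which gives the stated independence. By Lemma \ref{L:gauss},
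\[
\sum_n\norm{\xi_n-G_n}_p\le K\sum_{t_n<t}(t_n/t)^{\rho_z}t_n^{-1}\le K\cE_{\rho_z}(t).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{L:gauss}}

We may assume $p>1$ and $\bar h(z)\neq0$.

\emph{Step 1: normalization.} Let $d$ be the rank of $\bar h(z)$. Since $\pi$ has full support, $\beta(x,z)=Sb(x)$, where $S$ is a $k\times d$ matrix and $\int bb^\top d\pi=I_d$. Put
\[
a_s=s_0\alpha_s\Phi_{s_1,s}S,\qquad M_s=\int_{s_0}^sa_ub(X_u)\,dW_u,\qquad C_s=\int_s^{s_1}a_ua_u^\top du,\qquad n=s_1-s .
\]
The matrices $a_s$ are bounded, so $|C_s|\le Kn$. We must show that $\cW_p(\Law(M_{s_1}),\cN(0,C_{s_0}))\le K(1+|x|^q)$. This is immediate if $s_1-s_0\le1$, so assume otherwise. By analyticity, the ranges of the $a_u$ span the same subspace over every interval. We work in that subspace, where $C_s$ is invertible for $s<s_1$.

For a vector $y$, each component of $u\mapsto a_u^\top y$ is a linear combination of finitely many fixed powers of $u$, and so solves a fixed Euler equation. Rescale $[s,s_1]$ to $[0,1]$. The resulting equation is monic, and its coefficients depend continuously on $n/s\in[0,e^{1/C_\alpha}]$. By compactness, the $C^1$ and $L^2$ norms of its solutions are uniformly equivalent. Therefore
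\begin{equation}\label{nik}
|C_s^{-1/2}a_u|\le Kn^{-1/2},\qquad |C_s^{-1/2}\dot a_u|\le Kn^{-3/2},\qquad s\le u\le s_1 .
\end{equation}

\emph{Step 2: a corrected Gaussian kernel.} From now on $n\ge1$. Let $\gamma_s(y)$ be the density of $\cN(0,C_s)$. Write $O_*(n^{-j})$ for a function of $(s,x,y)$ bounded by $Kn^{-j}(1+|x|+|C_s^{-1/2}y|)^q$. Let $D_u=-a_u^\top\nabla_y$, a vector of $d$ commuting derivatives, and let $D=D_s$. For a tensor $w$ of order $j$, let $w[D^j]$ be its contraction with $j$ copies of $D$. The drift of a process $\Gamma(s,X_s,y-M_s)$ is given by the operator
\[
\mathcal A\Gamma=\partial_s\Gamma+\cL\Gamma+\sum_{i=1}^d(b\sigma^\top\nabla_x)_i\,(D)_i\,\Gamma+\tfrac12(bb^\top)[D^2]\Gamma .
\]
By Lemma \ref{L:poisson}, we can solve successively
\[
\cL w_2=-\tfrac12(bb^\top-I_d),\qquad \mathsf c_{ijl}=(b\sigma^\top\nabla_x)_i(w_2)_{jl},\qquad \cL w_3=-(\mathsf c-\bar{\mathsf c}).
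\]
Define
\[
\mathcal K_s=\int_s^{s_1}\bar{\mathsf c}[D_u^3]\,du,\qquad \tilde\gamma_s=(1+\mathcal K_s)\gamma_s,\qquad \Gamma^0=\big(1+w_2[D^2]+w_3[D^3]\big)\tilde\gamma_s .
\]
By \eqref{nik}, in a product of operators applied to $\gamma_s$, each $D_u$ contributes a factor $n^{-1/2}$, each $\dot D_s$ a factor $n^{-3/2}$, and $\mathcal K_s$ a factor $n^{-1/2}$. Since $\partial_s\gamma_s=-\frac12I_d[D^2]\gamma_s$, we obtain
\begin{align*}
\mathcal A\tilde\gamma_s&=\tfrac12(bb^\top-I_d)[D^2]\tilde\gamma_s-\bar{\mathsf c}[D^3]\gamma_s,\\
\mathcal A\big(w_2[D^2]\tilde\gamma_s\big)&=(\cL w_2)[D^2]\tilde\gamma_s+\mathsf c[D^3]\tilde\gamma_s+O_*(n^{-2})\gamma_s,\\
\mathcal A\big(w_3[D^3]\tilde\gamma_s\big)&=(\cL w_3)[D^3]\tilde\gamma_s+O_*(n^{-2})\gamma_s .
\end{align*}
The explicit terms add up to $\bar{\mathsf c}[D^3]\mathcal K_s\gamma_s$. Hence $\mathcal A\Gamma^0=O_*(n^{-2})\gamma_s$.

We now make the kernel positive. Write $\Gamma^0=(1+Q)\gamma_s$, where $Q=O_*(n^{-1/2})$ and $\int Q\gamma_s\,dy=0$. Choose a smooth function $\psi$ with bounded first and second derivatives, vanishing on $[-\frac18,\frac18]$, such that $|u+\psi(u)|\le\frac14$ for all $u$. Put
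\[
\Gamma=\Big(1+Q+\psi(Q)-\int\psi(Q)\gamma_s\,dy\Big)\gamma_s .
\]
The functions $\psi$, $\psi'$ and $\psi''$ are bounded by $Ku^4$, so their values at $Q$ are $O_*(n^{-2})$. The other factors that occur in $\mathcal A(\Gamma-\Gamma^0)/\gamma_s$ are $O_*(1)$. Thus $\Gamma$ is a probability density in $y$, and
\begin{equation}\label{kernel}
\tfrac12\gamma_s\le\Gamma\le\tfrac32\gamma_s,\qquad \Gamma-\gamma_s=O_*(n^{-1/2})\gamma_s,\qquad \mathcal A\Gamma=O_*(n^{-2})\gamma_s,\qquad\int\mathcal A\Gamma\,dy=0 .
\end{equation}

\emph{Step 3: transport.} If $\int w\gamma_s\,dy=0$, the Gaussian covariance identity gives $w\gamma_s=-\operatorname{div}(V\gamma_s)$, where
\[
V(y)=\int_0^{\pi/2}\!\!\int y'\,w(y\sin\vartheta+y'\cos\vartheta)\,\gamma_s(y')\,dy'\,d\vartheta .
\]
If $w=O_*(n^{-j})$, then $V=O_*(n^{1/2-j})$. In particular $\mathcal A\Gamma=-\operatorname{div}(V\gamma_s)$ with $V=O_*(n^{-3/2})$.

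For $s_0\le s\le s_1-1$, consider the probability density $\varpi_s(y)=\E\,\Gamma(s,X_s,y-M_s)$. By It\^o's formula, it solves the continuity equation with velocity $\E[(V\gamma_s)(s,X_s,y-M_s)]/\varpi_s(y)$. By Jensen's inequality and \eqref{kernel}, this velocity has $L^p(\varpi_s)$ norm at most $K(1+|x|^q)n^{-3/2}$. The $\cW_p$ distance between the endpoints of such a curve is at most the time integral of this norm \cite[Theorem 8.3.1]{AGS}. Since $n^{-3/2}$ is integrable on $[1,\infty)$,
\[
\cW_p(\varpi_{s_0},\varpi_{s_1-1})\le K(1+|x|^q).
\]
The same bound holds for $\cW_p(\gamma_{s_0},\varpi_{s_0})$. Indeed, the linear interpolation between these two densities lies between $\frac12\gamma_{s_0}$ and $\frac32\gamma_{s_0}$, and by \eqref{kernel} it has a velocity that is $O_*(1)$. The bound also holds for $\cW_p(\varpi_{s_1-1},\Law(M_{s_1}))$, because $M_{s_1}-M_{s_1-1}$ and a vector with conditional density $\Gamma(s_1-1,X_{s_1-1},\cdot)$ both have $L^p$ norm at most $K(1+|x|^q)$. The triangle inequality completes the proof. \qed

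\section{Volume estimates for perturbed gradient flows}\label{S:vol}

This section is deterministic. Let $\cB=\{|\theta|\le R+1\}$, and let $\chi$ be a smooth compactly supported function equal to one on $2\cB$. Let $\varphi_u$ be the flow of $-\chi\nabla\bar g$, and put $F=\varphi_1$. This $C^2$ diffeomorphism maps $\cB$ into its interior, and every orbit in $\cB$ converges to a critical point.

A \emph{$\delta$-perturbation} is a sequence $(F_i)_{i\ge0}$ of $C^1$ diffeomorphisms of $\R^k$ such that the numbers $\delta_i=\norm{F_i-F}_{C^1}$ satisfy $\sum_i\delta_i\le\delta$. We write $F_{j,n}=F_{n-1}\circ\cdots\circ F_j$. For $z\in\cM$, let $U_z$ be a small closed ball about $z$ on which $\bar g$ is strongly convex, and let $U=\bigcup_zU_z$. For small $\delta$, each $F_i$ maps $\cB$ into $\cB$ and is a contraction of each $U_z$ into itself. The set of points not captured after $n$ steps is
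\[
S_n=\{\theta:F_{0,n}(\theta)\notin U\}.
\]

\begin{proposition}\label{P:vol}
Suppose that $\cS\ne\emptyset$. There is $\nu_1>0$, depending only on $\bar g$, with the following property. For each sufficiently small $U$ there are $\delta$ and $K$ such that every $\delta$-perturbation satisfies $\Leb(S_n\cap\cB)\le Ke^{-\nu_1n}$. Under Condition \ref{C:Smale}, uniformly over $\delta$-perturbations and for all large $n$,
\[
c\,n^{\ell-1}e^{-\nu n}\le\Leb\big(S_n\cap\{|\theta|\le R\}\big)\le\Leb(S_n\cap\cB)\le Kn^{\ell-1}e^{-\nu n}.
\]
\end{proposition}

The proof requires three lemmas.

\begin{lemma}\label{L:count}
For every open neighborhood $O$ of $\cM\cup\cS$ there is $N_0$ such that, for small $\delta$, each orbit of a $\delta$-perturbation in $\cB$ has at most $N_0$ points outside $O$.
\end{lemma}

\begin{proof}
On $\cB$ we have $\bar g(F_i\theta)\le\bar g(\theta)-c\mathbf 1_{\{\theta\notin O\}}+K\delta_i$. Sum along the orbit.
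\end{proof}

Near $z\in\cS$, choose a $C^2$ chart $(a,b)$ centered at $z$, whose derivative at $z$ is an isometry, in which the local unstable manifold is $\{b=0\}$ and the local stable manifold is $\{a=0\}$. Let $Q_z=\{|a|\le r,\ |b|\le r\}$. A \emph{graph} is a $C^1$ map $\omega:\{|a|\le r\}\to\{|b|\le r\}$ with $|D\omega|\le1$. Given a graph $\omega_0$, write $(a_i,b_i)=F_{0,i}(a_0,\omega_0(a_0))$. Let $\mathcal D_j$ be the set of $a_0$ whose orbit lies in $Q_z$ at the times $0,\dots,j$.

\begin{lemma}\label{L:graph}
For small $r$ there are $\lambda<1$, $\delta$ and $K$ such that the following holds for every $\delta$-perturbation, every graph $\omega_0$ and every $j$. The map $a_0\mapsto a_j$ is a diffeomorphism from $\mathcal D_j$ onto $\{|a|\le r\}$, with Jacobian between $K^{-1}e^{\nu_zj}$ and $Ke^{\nu_zj}$. On $\mathcal D_j$ we have $b_j=\omega_j(a_j)$ for a graph $\omega_j$, and
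\[
\norm{\omega_j}_{C^1}\le K\big(\norm{\omega_0}_{C^1}+\delta\big),\qquad |a_i|\le\lambda^{j-i}r+K\delta\quad(i\le j).
\]
An orbit can leave $Q_z$ only by reaching $|a|>r$.
\end{lemma}

\begin{proof}
Write $F=(F^u,F^s)$ in the chart. Then $F^u(0,b)=0$, $F^s(a,0)=0$ and $DF(0)=\operatorname{diag}(A_u,A_s)$. Here $\det A_u=e^{\nu_z}$, and $|A_u^{-1}|,|A_s|<\lambda$ for some $\lambda<1$. If $\omega_i$ is a graph, the map $a\mapsto F_i^u(a,\omega_i(a))$ has value $O(\delta_i)$ at the origin and derivative
\begin{equation}\label{deriv}
A_u+O\big(|a|+\norm{\omega_i}_\infty+\delta_i\big).
\end{equation}
For small $r$ and $\delta\ll r$, it is therefore injective and its image contains $\{|a|\le r\}$. This defines $\omega_{i+1}$. Using $|\partial_aF^s(a,b)|\le K|b|$, we find
\begin{equation}\label{rec}
\begin{gathered}
\norm{\omega_{i+1}}_\infty\le\lambda\norm{\omega_i}_\infty+K\delta_i,\qquad |a_i|\le\lambda|a_{i+1}|+K\delta_i,\\
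\norm{D\omega_{i+1}}_\infty\le\lambda\norm{D\omega_i}_\infty+K\big(\norm{\omega_i}_\infty+\delta_i\big).
\end{gathered}
\end{equation}
Thus $\omega_{i+1}$ is a graph, and all claims except the one on the Jacobian follow by iteration. By \eqref{rec}, the sum $\sum_{i\le j}(|a_i|+\norm{\omega_i}_\infty+\delta_i)$ is bounded on $\mathcal D_j$, uniformly in $j$. Multiplying the determinants of \eqref{deriv} gives the Jacobian estimate.
\end{proof}

For $z\in\cM$ put $e_z=0$. For $z\in\cS$ define, by induction on $\bar g(z)$,
\[
e_z(n)=e^{-\nu_zn}+\sum_{z':\,z\to z'}\ \sum_{j=0}^ne^{-\nu_zj}e_{z'}(n-j).
\]
This is a sum of convolutions of exponential sequences, one for each chain of saddle points starting at $z$. Consequently $e_z(n+1)\asymp e_z(n)$ and $\sum_ze_z(n)\asymp(1+n)^{\ell-1}e^{-\nu n}$.

\begin{lemma}\label{L:trans}
Assume Condition \ref{C:Smale}. Let $\psi$ be a $C^1$ map from a closed ball about $0\in\R^d$ into $\R^k$. Suppose that $\psi(0)\in\cB\cap W^s(z)$ and that $\psi$ is transverse to $W^s(z)$ at $0$. For every sufficiently small ball $O$ about $0$, there are $\delta$, $N$ and $K$ such that
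\[
K^{-1}e_z(n)\le\Leb\{y\in O:\psi'(y)\in S_n\}\le Ke_z(n)
\]
for all $n\ge N$, all $\delta$-perturbations and all $\psi'$ with $\norm{\psi'-\psi}_{C^1}\le\delta$.
\end{lemma}

\begin{proof}
We use induction on $\bar g(z)$. If $z\in\cM$, some iterate of $\psi(0)$ lies in the interior of $U_z$, and the set is empty by continuity. Let $z\in\cS$.

\emph{Step 1: nearly flat graphs.} We claim that there is $\eta>0$ such that, for each $r_1\in(0,r/2]$, small $\delta$ and large $n$,
\begin{equation}\label{flat}
\Leb\{|a_0|\le r_1:(a_0,\omega_0(a_0))\in S_n\}\asymp e_z(n)\qquad\text{whenever }\norm{\omega_0}_{C^1}\le\eta .
\end{equation}
Choose $r_0>0$ so that $|a_i|<r_0$ implies $|a_{i+1}|\le r/2$, and let $\mathcal R=\{r_0\le|a|\le r/2\}$. For $a'\in\mathcal R$, the point $(a',0)$ lies in $W^s(z')$ for some $z'$ with $z\to z'$, and the map $a\mapsto(a,0)$ is transverse to $W^s(z')$ there. The induction hypothesis therefore applies on a ball about $a'$ contained in $\{r_0/2\le|a|\le r\}$. Cover $\mathcal R$ by finitely many such balls. Every flow line leaving $z$ meets $\mathcal R\times\{0\}$, so we can include at least one ball for each $z'$ with $z\to z'$.

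For small $\eta$ and $\delta$, Lemma \ref{L:graph} shows that all the maps $a\mapsto(a,\omega_j(a))$ are admissible choices of $\psi'$ for all these balls. Let $O'$ be one of the balls, with critical point $z'$. Apply the induction hypothesis to the perturbation $(F_i)_{i\ge j}$, and then use the Jacobian estimate. For some $N'$ this gives
\begin{equation}\label{piece}
\Leb\{a_0\in\mathcal D_j:a_j\in O',\ (a_0,\omega_0(a_0))\in S_n\}\asymp e^{-\nu_zj}e_{z'}(n-j),\qquad j\le n-N'.
\end{equation}

An orbit with $|a_0|\le r/2$ either stays in $Q_z$ until time $n-N'$, or enters $\mathcal R$ at an earlier time without having left $Q_z$. Since $\Leb(\mathcal D_{n-N'})\le Ke^{-\nu_zn}$, summing \eqref{piece} gives the upper bound in \eqref{flat}.

For the lower bound we use $|a_i|\le\lambda^{j-i}r+K\delta$. For small $\delta$, it shows that $\mathcal D_j\subset\{|a_0|\le r_1\}$ for all $j$ beyond some $j_0$. It also shows that each $a_0$ belongs to a bounded number of the sets in \eqref{piece}. Sum \eqref{piece} over $j_0\le j\le n-N'$, and add the contribution $\Leb(\mathcal D_n)\ge ce^{-\nu_zn}$. Consecutive terms of the sum are comparable, so the omitted values of $j$ change it only by a bounded factor. This proves \eqref{flat}.

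\emph{Step 2: reduction to graphs.} Choose a subspace $E\subset\R^d$ of dimension $\dim W^u(z)$ such that $\psi|_E$ is still transverse to $W^s(z)$. The inclination lemma \cite[Chapter 2, Section 7]{PdM} says that high iterates of such a transverse disk contain disks that converge in $C^1$ to the local unstable manifold. Hence, for some $N_1$, the map $F^{N_1}\circ\psi$ sends a small neighborhood of $0$ in $E$ diffeomorphically onto the graph of a function on $\{|a|\le2r\}$ with $C^1$ norm at most $\eta/2$. It sends $0$ to a point with $a=0$.

For small $y\in E^\perp$ and small $\delta$, the map $F_{0,N_1}\circ\psi'$ therefore sends part of the slice $y+E$ onto a graph of $C^1$ norm at most $\eta$, with Jacobian bounded above and below. If $O$ is small, each of its slices is sent into $\{|a|\le r/2\}$. Once $O$ is fixed, there is $r_1>0$ such that the image of the slice covers $\{|a|\le r_1\}$ whenever $|y|$ and $\delta$ are small enough. Fubini's theorem and \eqref{flat} finish the induction.
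\end{proof}

\begin{proof}[Proof of Proposition \ref{P:vol}]
Under Condition \ref{C:Smale}, apply Lemma \ref{L:trans} to translations of $\R^k$, which are transverse to every submanifold. A finite cover of $\cB$ gives the upper bound. Small balls about the saddle points give the lower bound.

In general, it suffices to treat one fixed $U$, since for small $\delta$ a bounded number of steps carries it into any smaller one. Take the boxes so small that no orbit passes from one to another in one step. Let $N_0$ be given by Lemma \ref{L:count} for the interior of $U\cup\bigcup_zQ_z$. Choose $\Lambda>0$ with $|\det DF_i|\ge e^{-\Lambda}$ on $\cB$, and an integer $L\ge2+\Lambda/\nu$. Put $n'=\lfloor nL^{-N_0-1}\rfloor$.

The orbit of a point of $S_n\cap\cB$ spends one of the time intervals $[L^in',L^{i+1}n')$, $0\le i\le N_0$, entirely in one box. By Lemma \ref{L:graph} for constant graphs and Fubini's theorem, the points that stay in a box for $j$ steps have volume at most $Ke^{-\nu j}$. Pulling back to time zero,
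\[
\Leb(S_n\cap\cB)\le K\sum_{i=0}^{N_0}e^{\Lambda L^in'}e^{-\nu(L-1)L^in'}\le Ke^{-\nu n'}.
\]
So we may take $\nu_1=\nu L^{-N_0-1}$.
\end{proof}

\section{Proof of the central limit theorem and its rates}\label{S:proof}

Let $\Theta_{s,t}$ be the stochastic flow of \eqref{alg} with its coefficients multiplied by $\chi(\theta)$. These coefficients are $C^2$ and compactly supported in $\theta$, so $\Theta_{s,t}$ is a $C^1$ diffeomorphism \cite[Section 4.6]{Kunita}. It is determined by $(X_u)_{s\le u\le t}$, because $dW=\sigma^{-1}(dX-f^*(X)\,dt)$. We need two lemmas. The first is proved in Appendix \ref{A:flow}, and the second at the end of this section.

\begin{lemma}\label{L:flow}
Outside an event of probability $O(s^{-\infty})$,
\[
\sup_{s\le t\le e^{1/C_\alpha}s}\norm{\Theta_{s,t}-\varphi_{C_\alpha\log(t/s)}}_{C^1}\le Ks^{-1/4}.
\]
The constants do not depend on $C_0$.
\end{lemma}

\begin{lemma}\label{L:reg}
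Assume Condition \ref{C:noise}. There is $c_1>0$ and, for all large $s$, an event $E_s\in\cF_{s+1}$ with the following properties.
\begin{enumerate}
\item $\PP(E_s\mid\cF_s)\ge c_1$ on the event $\{|X_s|\le c_1,\ \dist(\theta_s,\cS)\le c_1\}$.
\item Let $S\subset\R^k$ be a jointly measurable random set, determined by $(X_u)_{u\ge s+1}$, with $\Leb(S)\le\epsilon$. Then $\PP(E_s,\ \theta_{s+1}\in S\mid\cF_s)\le Ks^k\epsilon$.
\end{enumerate}
\end{lemma}

\subsection{The capture time}

Write $\hat\theta^z$ for the localized algorithm at $z\in\cM$. Choose $U$ so small that $\chi_z=1$ on the ball concentric with $U_z$ of twice the radius. Then choose a small $\delta$, and a large $n_1$ with $\sum_{n\ge n_1}t_n^{-1/5}\le\delta$.

Call window $n$ \emph{regular} if $\|\Theta_{s,t}-\varphi_{C_\alpha\log(t/s)}\|_{C^1}\le t_n^{-1/5}$ whenever $t_n\le s\le t\le t_{n+1}$ and $s$ is either $t_n$ or an integer. If all windows from some $n\ge n_1$ on are regular, the maps $\Theta_{t_i,t_{i+1}}$, $i\ge n$, form a $\delta$-perturbation.

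When $\cS\ne\emptyset$ and Condition \ref{C:noise} holds, we also fix at least $c\sqrt{t_n}$ integer \emph{trial times} $s$ in window $n$, such that the intervals $[s-\sqrt{t_n},s+1]$ are disjoint and contained in the window. The trial at $s$ \emph{fails} if $\dist(\theta_s,\cS)\le c_1$ and $E_s$ does not occur.

Call window $n$ \emph{good} if it is regular, $\theta_{t_n}\in\cB$, $\hat\theta^z_{t_n}\in U_z$ for all $z\in\cM$, and, when there are trials, not all of them fail. This event belongs to $\cF_{t_{n+1}}$. We claim that
\begin{equation}\label{good}
\PP(\text{window $n$ is not good})=O(t_n^{-\infty}).
\end{equation}
For the first three requirements this follows from Lemma \ref{L:flow}, from \eqref{return} and from Proposition \ref{P:local}. For the last, use \eqref{mix} to choose $\eta>0$ such that, for large $n$,
\[
\PP\big(|X_s|\le c_1\mid\cF_{s-\sqrt{t_n}}\big)\ge c\qquad\text{on }\{|X_{s-\sqrt{t_n}}|\le t_n^\eta\}.
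\]
On that event the trial fails with conditional probability at most $1-cc_1$. Successive conditioning and the moment bounds for $X$ show that all trials fail with probability at most $(1-cc_1)^{c\sqrt{t_n}}+O(t_n^{-\infty})$. This proves \eqref{good}.

Let $n_*$ be the least $n\ge n_1$ such that all windows from $n$ on are good. Then $\PP(n_*\ge n)=O(t_n^{-\infty})$. After time $t_{n_*}$, the processes $\theta$ and $\hat\theta^z$ stay in regions where the relevant cutoffs equal one, so they all follow the flow $\Theta$. Define the \emph{capture time}
\[
T=\min\{t_n:n\ge n_*,\ \theta_{t_n}\in U\}.
\]

\begin{proposition}\label{P:T}
If $\cS=\emptyset$, then $\PP(T>t)=O(t^{-\infty})$. If $\theta_{t_0}$ is independent of $X$ and has a density, then $T<\infty$ almost surely. If $\cS\neq\emptyset$ and Condition \ref{C:noise} holds, then $\PP(T>t)\le Kt^{-C_\alpha\nu_1}$. If Condition \ref{C:Smale} holds as well, then
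\[
\PP(T>t)\le Kt^{-\mu}(\log t)^{\ell-1}.
\]
\end{proposition}

\begin{proof}
If $\cS=\emptyset$, Lemma \ref{L:count} gives $T\le t_{n_*+N_0}$.

Next suppose that $\theta_{t_0}$ is independent of $X$ and has a density. For a large enough cutoff, $\theta_{t_n}$ is the image of $\theta_{t_0}$ under the corresponding flow, which is a diffeomorphism determined by $X$. Using countably many cutoffs, we see that the conditional law of $\theta_{t_n}$ given $X$ is absolutely continuous. If all windows from $n\ge n_1$ on are regular, Proposition \ref{P:vol} shows that the points of $\cB$ at time $t_n$ that never reach $U$ form a null set. This set is determined by $X$. Hence $\PP(n_*=n,\ T=\infty)=0$ for every $n$.

Now assume Condition \ref{C:noise}. Put $\mathfrak e(j)=e^{-\nu_1j}$, or $\mathfrak e(j)=(1+j)^{\ell-1}e^{-\nu j}$ under Condition \ref{C:Smale}. We claim that, for every $N$,
\begin{equation}\label{tail}
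\PP(n_*=n,\ \theta_{t_l}\notin U)\le K_Nt_n^{-N}\mathfrak e(l-n),\qquad n_1\le n\le l .
\end{equation}
Choose an open neighborhood $O$ of $\cS$ so small that a path which starts a regular window in $O$ stays within $c_1$ of $\cS$ during that window. Let $N_0$ be given by Lemma \ref{L:count} for $O\cup\operatorname{int}U$. If $l-n\le N_0+1$, then \eqref{tail} follows from \eqref{good}.

Otherwise, on the event in \eqref{tail}, we have $\theta_{t_i}\in O$ for some $i\in[n,n+N_0]$. Since window $i$ is good, $E_s$ occurs at one of its trial times $s$. Moreover, $\theta_{s+1}$ belongs to the set
\[
S=\{y:\Theta_{s+1,t_{i+1}}(y)\in\cB,\ \Theta_{s+1,t_l}(y)\notin U\}.
\]
On the same event $\Theta_{s+1,t_{i+1}}$ has Jacobian bounded below, so Proposition \ref{P:vol} gives $\Leb(S)\le K\mathfrak e(l-n)$. Replace $S$ by the empty set whenever this inequality is false. The resulting set is determined by $(X_u)_{u\ge s+1}$, so Lemma \ref{L:reg} applies to it.

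If $n>n_1$, the event $\{n_*=n\}$ implies that window $n-1$ is not good, and the latter event belongs to $\cF_{t_n}\subset\cF_s$. There are at most $Kt_n$ possible values of $s$. By \eqref{good} and Lemma \ref{L:reg}, the probability in \eqref{tail} is at most $O(t_n^{-\infty})\,t_n^{k+1}\mathfrak e(l-n)$. The case $n=n_1$ is absorbed in the constant. This proves \eqref{tail}.

Finally, $\mathfrak e(l-n)\le e^{\nu n}\mathfrak e(l)$. Summing \eqref{tail} over $n$ and adding $\PP(n_*>l)$ gives $\PP(T>t_l)\le K\mathfrak e(l)$. Since $l=C_\alpha\log(t_l/t_0)$, the proposition follows.
\end{proof}

\subsection{Proof of Theorems \ref{T:one}, \ref{T:clt} and \ref{T:rate}}

Suppose that $T=t_n$ and $\theta_T\in U_z$. For $i\ge n$ we have $|\theta_{t_{i+1}}-z|\le\lambda|\theta_{t_i}-z|+t_i^{-1/5}$ for some $\lambda<1$, and the same holds for $\hat\theta^z$. Thus $\theta_t\to z$, and $\sum_{i\ge n}(|\theta_{t_i}-z|+|\hat\theta^z_{t_i}-z|)\le K$. Since $DF(z)=e^{-H_z}$,
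\[
|\theta_{t_{i+1}}-\hat\theta^z_{t_{i+1}}|\le\Big(e^{-\lambda_{\min}(H_z)}+K|\theta_{t_i}-z|+K|\hat\theta^z_{t_i}-z|+t_i^{-1/5}\Big)|\theta_{t_i}-\hat\theta^z_{t_i}|.
\]
Multiplying these inequalities, we obtain, on the event $A_z=\{\theta_\infty=z\}$,
\begin{equation}\label{sync}
|\theta_t-\hat\theta^z_t|\le K(T/t)^{\rho_z},\qquad t\ge T.
\end{equation}
Also, $A_z$ agrees with the event $\{\theta_{t_n}\in U_z\}\in\cF_{t_n}$ outside $\{T>t_n\}$.

\emph{Theorem \ref{T:clt}.} By Proposition \ref{P:T}, $T<\infty$ almost surely, which gives the convergence. Part 3 follows from \eqref{sync} and Proposition \ref{P:local}. In parts 1 and 2, let $c_t$ be the normalizing factor, so that $c_t(t^{-\rho_z}+\cE_{\rho_z}(t))\to0$. For fixed $n$, the same two results show that
\[
c_t\Big(\theta_t-z-\sum_{i\ge n}G_i\Big)\mathbf 1_{A_z}\to0\quad\text{in probability}.
\]
The Gaussian vector $c_t\sum_{i\ge n}G_i$ is independent of $\cF_{t_n}$. Its covariance converges to the stated limit, as one sees in an eigenbasis of $H_z$. Let $t\to\infty$ and then $n\to\infty$.

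\emph{Theorems \ref{T:one} and \ref{T:rate}.} We have $\theta_t\in2\cB$ for $t\ge t_{n_*}$, and $\PP(t_{n_*}>t)=O(t^{-\infty})$. Together with \eqref{sync} and Condition \ref{C:stab}, this gives
\begin{equation}\label{first}
\begin{aligned}
\E\big[|\theta_t-\hat\theta^z_t|^p\mathbf 1_{A_z}\big]&\le K\,\E\big[1\wedge(T/t)^{p\rho}\big]+O(t^{-\infty})\\
&\le Kt^{-p\rho}\int_0^ts^{p\rho-1}\PP(T>s)\,ds .
\end{aligned}
\end{equation}
With one critical point, $A_z$ has probability one and the right side is $O(t^{-p\rho})$. Theorem \ref{T:one} then follows from Proposition \ref{P:local}, since $\sum_nG_n$ has law $\cN(0,\Sigma_t(z))$.

With several critical points, the Gaussian vector must be made independent of $A_z$. We use Berbee's lemma \cite{Berbee}. It states that if the law of $(G,Y)$ is at total variation distance $\epsilon$ from the product of its marginals, then there is a copy $G'$ of $G$, independent of $Y$, with $\PP(G'\ne G)=\epsilon$. Moreover, $G'$ is a function of $G$, $Y$ and an independent uniform variable.

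Apply this with $G=G_n$ and $Y=(\mathbf 1_{A_z},(G_i)_{i>n})$. Replacing $A_z$ by $\{\theta_{t_n}\in U_z\}$ would make $G$ and $Y$ independent, so $\epsilon\le2\PP(T>t_n)$. We use a new uniform variable for each $n$. Then $G'_n$ is independent of $(\mathbf 1_{A_z},(G'_i)_{i>n})$. Hence $\sum_nG'_n$ has law $\cN(0,\Sigma_t(z))$ and is independent of $A_z$.

For $q>p$ we have $\norm{G_n}_q\le K(t_n/t)^\rho t_n^{-1/2}$. Under Condition \ref{C:Smale}, H\"older's inequality with a large $q$ gives
\begin{equation}\label{third}
\begin{aligned}
\sum_n\norm{G_n-G'_n}_p&\le K\sum_{t_n<t}\Big(\frac{t_n}t\Big)^\rho t_n^{-1/2}\,\PP(T>t_n)^{1/p-1/q}\\
&\le K\sum_{t_n<t}\Big(\frac{t_n}t\Big)^\rho t_n^{-\mu/p-1/4}\le K\big(t^{-\rho}+t^{-\mu/p}\big).
\end{aligned}
\end{equation}
Under $\PP(\cdot\mid A_z)$, the pair $(\theta_t-z,\sum_nG'_n)$ is a coupling of the two laws in the definition of $d_p(t)$. Its cost is bounded by \eqref{first}, Proposition \ref{P:local} and \eqref{third}. By Proposition \ref{P:T}, the right side of \eqref{first} is $O(t^{-p\rho})$ if $\mu>p\rho$, $O(t^{-\mu}(\log t)^\ell)$ if $\mu=p\rho$, and $O(t^{-\mu}(\log t)^{\ell-1})$ if $\mu<p\rho$. This proves \eqref{mainbound}. The same computation with the tail $Kt^{-C_\alpha\nu_1}$ proves part 2 of Theorem \ref{T:rate}, with $\nu_0=\nu_1/2$. \qed

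\subsection{Proof of Theorem \ref{T:lower}}\label{S:lower}

For large $C_0$ we have $\sum_{n\ge0}t_n^{-1/5}\le\delta$, and by Lemma \ref{L:flow} all windows are regular with probability at least $1/2$. This event is independent of $\theta_{t_0}$. The lower bound of Proposition \ref{P:vol} therefore gives
\[
\PP\big(\text{all windows are regular},\ \theta_{t_n}\in\cB\setminus U\big)\ge c\,n^{\ell-1}e^{-\nu n}.
\]
For $u\le1$, the sets $\varphi_u(\cB\setminus U)$ stay at a positive distance from $\cM$. Hence, for small $\delta$, there is $c_2>0$ such that
\begin{equation}\label{far}
\PP\big(\dist(\theta_t,\cM)\ge c_2\big)\ge c\,t^{-\mu}(\log t)^{\ell-1}.
\end{equation}
The same lower bound holds conditionally on at least one of the events $A_z$. On the other hand, $\cN(0,\Sigma_t(z))$ gives mass $O(t^{-\infty})$ to $\{|y|\ge c_2/2\}$. This proves the lower bound for $d_p(t)$. The matching upper bound is \eqref{mainbound}.

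In part 2, the upper bound follows from \eqref{mainbound} and $|\Sigma_t(z)|\le K/t$. If $\mu=p\rho$, the extra logarithm is absorbed by $t^{-p/2}$, since $\rho>1/2$. The second term of the lower bound comes from \eqref{far}. For the first, note that every $A_z$ has positive probability, because it occurs when $\theta_{t_0}\in U_z$ and all windows are regular. Apply Theorem \ref{T:clt} at a minimum with $\bar h(z)\ne0$. \qed

\subsection{Proof of Lemma \ref{L:reg}}

Let $P_s(x,\theta;\cdot)$ be the transition kernel of $(X,\theta)$ from time $s$ to time $s+1$, and let $\mathfrak m_x=\cN(x,\sigma\sigma^\top)\otimes\Leb$. We first show that, for large $s$ and $(x,\theta)$ near $\{0\}\times\cS$, there is a measure $\Pi$ with
\begin{equation}\label{minor}
\Pi\le P_s(x,\theta;\cdot),\qquad \Pi(\R^m\times\R^k)\ge c,\qquad\Pi\le Ks^k\mathfrak m_x .
\end{equation}
It suffices to treat one point $z\in\cS$.

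\emph{Step 1: a spanning property.} Freeze $\theta=z$. Let $J_i$ be the columns of $J$, and let $\Delta_\sigma=\operatorname{tr}(\sigma\sigma^\top\nabla_x^2)$. Consider the $\R^k$-valued functions
\[
\mathsf P_{ij}=\partial_jJ_i-\partial_iJ_j,\qquad \mathsf Q_j=\partial_j(Jf)+\tfrac12\Delta_\sigma J_j .
\]
Their values span $\R^k$. Indeed, suppose that $e$ is orthogonal to all of them. Then $J^\top e=\nabla w$ for a function $w$ of polynomial growth, and $f\cdot\nabla w+\frac12\Delta_\sigma w$ equals a constant $c'$. Since $\nabla_\theta g=J(f-f^*)$, this means that $\cL w=c'-e\cdot\nabla_\theta g$. Averaging with respect to $\pi$ gives $c'=0$. By Lemma \ref{L:poisson}, $w-e\cdot v$ is constant. Hence $e^\top\beta(\cdot,z)=0$, and Condition \ref{C:noise} forces $e=0$.

\emph{Step 2: a nondegenerate derivative.} Let $W$ now denote a standard Brownian motion on $[0,1]$. Put $Y=\sigma W$ and $A(Y)=\int_0^1J(Y_u)(dY_u-f(Y_u)\,du)$. For $\eta\in C_c^\infty((0,1);\R^m)$, integration by parts gives
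\[
\frac d{d\xi}\Big|_{\xi=0}A(Y+\xi\eta)=\sum_j\int_0^1\eta^j\,d\Lambda_j,\qquad d\Lambda_j=\sum_i\mathsf P_{ij}(Y)\,dY^i-\mathsf Q_j(Y)\,du .
\]
Let $V$ be the span of all values of the $\mathsf P_{ij}$. Choose finitely many small balls in $\R^m$ such that, for any choice of one point from each, the values of the $\mathsf P_{ij}$ at these points span $V$, and the values of the $\mathsf P_{ij}$ and $\mathsf Q_j$ together span $\R^k$. With positive probability $Y$ visits all these balls.

On that event, suppose that $e$ is orthogonal to the derivative above for every $\eta$ in a countable $C^1$-dense family. Then each $e\cdot\Lambda_j$ is constant. Its quadratic variation vanishes, so $e\perp V$. The martingale part of $\Lambda_j$ takes values in $V$, so $e\perp\mathsf Q_j(Y_u)$ for all $u$. Thus $e=0$. By countability, there are deterministic $\eta_1,\dots,\eta_k$ such that, with positive probability, the map $\xi\mapsto A(Y+\sum_i\xi_i\eta_i)$ on $\R^k$ has an invertible derivative at $0$.

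\emph{Step 3: minorization.} Put $Y^{x,\xi}=x+\sigma W+\sum_i\xi_i\eta_i$ and $\varepsilon=\alpha_s$. If the algorithm starts from $\theta$ at time $s$ and is driven by $Y^{x,\xi}$, its value at time $s+u$ is $\theta+\varepsilon\zeta_u$, where $\zeta_0=0$ and
\[
d\zeta=(1+\varepsilon u/C_\alpha)^{-1}J(Y^{x,\xi},\theta+\varepsilon\zeta)\big(dY^{x,\xi}-f(Y^{x,\xi},\theta+\varepsilon\zeta)\,du\big).
\]
The coefficients are $C^2$. Truncate them at a large level and apply the theorem on differentiable dependence on parameters \cite[Section 4.6]{Kunita}. This gives a version of $\zeta_1$ that is almost surely $C^1$ in $(\varepsilon,x,\theta,\xi)$ on a random neighborhood of $(0,0,z,0)$. At $(0,0,z,\xi)$ it equals $A(Y^{0,\xi})$.

By Girsanov's theorem, $Y^{x,\xi}$ has the law of the diffusion \eqref{X} started at $x$ under the measure $\mathsf D(x,\xi)\,d\PP$. Here $\mathsf D$ is the stochastic exponential of $\int\sigma^{-1}(f^*(Y^{x,\xi})-\sum_i\xi_i\dot\eta_i)\cdot dW$. It has a positive version that is continuous in $(x,\xi)$.

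By Step 2, there are $c>0$ and an event $\Omega_0$ of positive probability on which the following holds whenever $\varepsilon,|x|,|\theta-z|\le c$. On the ball $\{|\xi|\le c\}$, the map $\xi\mapsto\zeta_1$ is injective, its Jacobian has absolute value at least $c$, and $\mathsf D\ge c$. Let $\xi$ be uniform on this ball and independent of $W$, and set
\[
\Pi(\cdot)=c\,\PP\big(\Omega_0,\ (x+\sigma W_1,\theta+\varepsilon\zeta_1)\in\cdot\big).
\]
The first two properties in \eqref{minor} follow from the construction. The third follows by the change of variables $\xi\mapsto\theta+\varepsilon\zeta_1$, because the endpoint $Y_1^{x,\xi}=x+\sigma W_1$ does not depend on $\xi$.

\emph{Step 4: the event $E_s$.} Let $\mathsf p$ be a jointly measurable density of the absolutely continuous part of $P_s$ with respect to $\mathfrak m_x$, set equal to $\infty$ on a null set that carries the singular part. Define
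\[
E_s=\{\mathsf p(X_s,\theta_s;X_{s+1},\theta_{s+1})\le Ms^k\}.
\]
Markov's inequality gives $\mathfrak m_x(\mathsf p>Ms^k)\le1/(Ms^k)$, so $\Pi(\mathsf p\le Ms^k)\ge c-K/M$. For large $M$ this proves part 1. By the Markov property and Fubini's theorem, the probability in part 2 is at most
\[
Ms^k\int\E\big[\Leb(S)\mid X_{s+1}=x'\big]\,\cN(X_s,\sigma\sigma^\top)(dx')\le Ms^k\epsilon .
\]
This proves part 2. \qed

\section{Convergence Analysis and Insights}\label{S:insight}

In \cite{SS20}, the size of the learning rate is dictated by the curvature at the minimum. Theorem \ref{T:lower} adds a second requirement. In its setting, with $\ell=1$ and $\rho>1/2$, the mean square error has order $1/t$ exactly when $C_\alpha\nu\ge1$. No fixed $C_\alpha$ gives the rate $t^{-1/2}$ in every $L^p$. The relevant quantity at a saddle point is the sum of all unstable eigenvalues, because a slow trajectory must start close to the stable manifold in every unstable direction.

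Condition \ref{C:noise} has a simple meaning when the fitted drift is recurrent, in the sense that $x\cdot f(x,z)\to-\infty$. In that case $\bar h(z)$ is positive definite as soon as the functions $\partial_{\theta_i}f(\cdot,z)$ are linearly independent. Indeed, if $e^\top\bar h(z)e=0$, then $w=e\cdot v(\cdot,z)$ satisfies $\nabla w=J^\top e$, and hence $f\cdot\nabla w+\frac12\Delta_\sigma w=0$. Lemma \ref{L:poisson}, applied to the fitted diffusion, shows that $w$ is constant. Thus $\sum_ie_i\partial_{\theta_i}f(\cdot,z)=0$.

In the examples below, $dX_t=-X_t\,dt+dW_t$, $X_{t_0}=0$ and $f(x,\theta)=-x+u(x,\theta)$, so that $g=|u|^2/2$. Lemma \ref{L:stab} verifies Condition \ref{C:stab} in each case. For instance, $u=(\theta,\theta^2-1)$ gives a double well with $\rho=2C_\alpha$ and $\mu=C_\alpha$. If $1/2<C_\alpha<1$, the curvature condition of \cite{SS20} holds at both minima, and the conditional CLT is valid. Yet in the setting of Theorem \ref{T:lower} the mean square error has order $t^{-C_\alpha}$.

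\begin{proof}[Proof of Proposition \ref{P:examples}]
\emph{Part 1.} Take $k=m=1$. In both examples the critical point is $0$, $\rho=C_\alpha$, and $d_1(t)\ge|\E\theta_t|$. For $\rho<1$, let $u=\theta$ and $\theta_{t_0}=1$. Then $\E\theta_t=(t_0/t)^\rho$.

For $\rho\ge1$, let $u=\theta+\frac12(1-\cos\theta)$. Then $\bar g'(\theta)=\theta+\frac34\theta^2+O(|\theta|^3)$. Theorem \ref{T:one} gives $t\,\E\theta_t^2\to\bar\Sigma>0$ and $\E|\theta_t|^3=O(t^{-3/2})$. Taking expectations in \eqref{alg},
\[
\frac d{dt}\big(t^\rho\,\E\theta_t\big)\sim-\tfrac34\rho\bar\Sigma\,t^{\rho-2}.
\]
Hence $|\E\theta_t|\asymp\cE_\rho(t)$.

\emph{Part 2.} Take $k=2$ and $m=3$. Let $G$ be a smooth Morse function that equals $|\theta|^2$ outside a compact set and equals $(1+\theta_2^2/2)\cos\theta_1$ near the segment $I=[0,\pi]\times\{0\}$. The endpoints of $I$ are saddle points with $\nu_z=1$, and $I$ is a non-transverse connection between them. After composing $G$ with a diffeomorphism supported near the other saddle points, we may assume that $\nu=1$. Put $u=(\theta,\sqrt{2G(\theta)-|\theta|^2+C})$ with $C$ large. Then $\bar g=G+C/2$, and $\bar h$ dominates the identity matrix. Choose $\theta_{t_0}$ and $C_0$ as in Theorem \ref{T:lower}.

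Work on the event that all windows are regular, where $\delta_i\le Ke^{-ci}$. Apply Lemma \ref{L:graph} at the origin. The points that stay in the box for $j$ steps, with $|a_j|\ge r/2$ on the side of $I$, have area at least $ce^{-j}$. By \eqref{rec}, at step $j$ they are within $Ke^{-cj}$ of $I$. Since $F(I)=I$, we have $\dist(F_i\theta,I)\le K\dist(\theta,I)+\delta_i$. These points therefore stay near $I$, and away from $\cM$, for $c'j$ further steps, for some $c'>0$. So \eqref{far} holds with right side $c\,t^{-\mu/(1+c')}$. We conclude as in Section \ref{S:lower}.

\emph{Part 3.} Take $k=m=1$ and $u=\theta^2+x^4-1$, and let $\theta_{t_0}$ be uniform on $(0,1)$. Then $\bar g'(\theta)=2\theta(\theta^2-\frac14)$, so $\cM=\{\pm\frac12\}$ and $\cS=\{0\}$. By It\^o's formula,
\[
\log|\theta_t|\le2C_\alpha\log(t/t_0)-2\int_{t_0}^t\alpha_sX_s^4\,ds+2\int_{t_0}^t\alpha_s\,dW_s .
\]
For large $L$, the probability that $X\ge L$ throughout $[t_0+1,t_0+2]$ is at least $e^{-KL^2}$. The last integral is Gaussian with bounded variance, so it exceeds $L^2$ with probability at most $e^{-cL^4}$. Taking $L$ to be a large multiple of $(\log t)^{1/4}$ gives $\PP(|\theta_t|\le\frac14)\ge e^{-K\sqrt{\log t}}$. The claim follows because $|\theta_\infty|=\frac12$.
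\end{proof}

\section{Conclusion}

The central limit theorem for SGDCT extends to objective functions with several nondegenerate critical points. Its rate is set by three effects: the nonlinear corrections near a minimum, the memory of the initial condition, and long stays near saddle points. For Morse--Smale objectives with nondegenerate noise at the saddle points, these contribute $t^{-1/2}$, $t^{1/2-\rho}$ and $t^{1/2-\mu/p}$ to the error in $\cW_p$, and each order is sharp. Without transversality we prove a polynomial bound and show that the exponent $\mu$ can be wrong, but we do not identify the exact exponent. Degenerate critical points are not treated.

\appendix
\section{Preliminary Estimates}\label{S:app}

\subsection{Poisson PDE}

We use the following result of \cite{Ver,PV}. Under Condition \ref{C:X}, the diffusion $X$ does not explode and has a unique invariant measure $\pi$, which has full support and moments of all orders. For all $p$ and $N$ there are $K$ and $q$ such that its semigroup $\mathcal P_t$ satisfies
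\begin{equation}\label{mix}
\int|y|^p\,\mathcal P_t(x,dy)\le K(1+|x|^q),\qquad\norm{\mathcal P_t(x,\cdot)-\pi}_{TV}\le K(1+|x|^q)(1+t)^{-N}.
\end{equation}
By \eqref{X}, the variables $\sup_{t\le u\le t+1}|X_u|$ are then bounded in every $L^p$.

\begin{lemma}\label{L:poisson}
Let $H$ be locally H\"older with polynomial growth and $\bar H=0$. Then $w=-\int_0^\infty\mathcal P_tH\,dt$ is a centered $C^2$ solution of $\cL w=H$, and $w$ and $\nabla w$ have polynomial growth. If $w\in C^2$ and $\cL w$ have polynomial growth, then $\cL w$ is centered. If in addition $\cL w=0$, then $w$ is constant.
\end{lemma}

\begin{proof}
The construction is that of \cite{PV}. By \eqref{mix} and the Cauchy--Schwarz inequality, the integral converges and has polynomial growth. Elliptic regularity makes it a classical solution. To bound $\nabla w(x)$, apply the interior gradient estimate on a ball of radius $(1+|x|)^{-q}$, on which the rescaled drift is bounded. The last two claims follow from the identity $\mathcal P_tw-w=\int_0^t\mathcal P_s\cL w\,ds$ and \eqref{mix}.
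\end{proof}

Derivatives in $\theta$ commute with this construction. Hence $v$ is $C^2$, and $\nabla_\theta^iv$ and $\nabla_x\nabla_\theta^iv$ have polynomial growth in $(x,\theta)$ for $i\le2$. Let $\tilde\theta_t=\theta_t-\alpha_tv(X_t,\theta_t)$. Since $\dot\alpha=-\alpha^2/C_\alpha$, It\^o's formula gives
\begin{equation}\label{corrector}
d\tilde\theta_t=-\alpha_t\nabla\bar g(\tilde\theta_t)\,dt+\alpha_t\beta(X_t,\theta_t)\,dW_t+\alpha_t^2(\zeta_t\,dt+\zeta'_t\,dW_t).
\end{equation}
Here $\zeta_t$ and $\zeta'_t$ are bounded by polynomials in $|X_t|$ and $|\theta_t|$, so they are bounded in every $L^p$.

\subsection{Moment bounds}

\begin{lemma}\label{L:stab}
Assume Conditions \ref{C:X} and \ref{C:f}. Suppose that $|\nabla_\theta f|\le K(1+|x|^q+|\theta|)$, and that $\theta\cdot\nabla_\theta g(x,\theta)\ge\kappa_0(x)|\theta|^2$ for $|\theta|\ge R$, where $\kappa_0\ge0$ and $\bar\kappa_0>0$. Then Condition \ref{C:stab} holds.
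\end{lemma}

\begin{proof}
The inequality for $\bar g$ follows by averaging. For $p\ge3$, the function $V(\theta)=(|\theta|-R)_+^p$ satisfies $\nabla V\cdot\nabla_\theta g\ge0$ and $|\nabla^2V|\le p^2V^{1-2/p}$. The drift of $V(\theta_t)$ is therefore at most $K\alpha_t^2(1+V(\theta_t)+|X_t|^{pq})$. Since $\int\alpha_t^2\,dt<\infty$, localization and Gronwall's lemma give non-explosion and $\sup_t\E V(\theta_t)<\infty$.
\end{proof}

\begin{lemma}\label{L:lyap}
Let $R'\ge0$, and let $\mathsf m$ be continuous with polynomial growth and $y\cdot\mathsf m(y)\ge c|y|^2$ for $|y|\ge R'$. Suppose that
\[
dY_t=-\alpha_t\mathsf m(Y_t)\,dt+\alpha_t^2\zeta_t\,dt+\alpha_t\zeta'_t\,dW_t,
\]
where $Y$, $\zeta$ and $\zeta'$ are bounded in every $L^p$. If $0<\kappa\le1/2$ and $\kappa<cC_\alpha$, then $\norm{(|Y_t|-R')_+}_p\le Kt^{-\kappa}$ for all $p$.
\end{lemma}

\begin{proof}
Let $p\ge3$ and $y(t)=\E(|Y_t|-R')_+^p$, and fix $\kappa'\in(\kappa,cC_\alpha)$. By It\^o's formula and the inequalities of H\"older and Young,
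\[
\dot y\le-\frac{pcC_\alpha}t\,y+\frac K{t^2}\big(y^{1-1/p}+y^{1-2/p}\big)\le-\frac{p\kappa'}t\,y+Kt^{-1-p\kappa}.
\]
Integration gives $y(t)\le Kt^{-p\kappa}$.
\end{proof}

Applying this lemma to \eqref{corrector} with large $p$, we obtain
\begin{equation}\label{return}
\PP(\theta_t\notin\cB)=O(t^{-\infty}).
\end{equation}

\subsection{Proof of Lemma \ref{L:flow}}\label{A:flow}

Put $G=\chi\nabla_\theta g$. Let $\tau$ be the first time after $s$ at which $|X|\ge s^\eta$. Choose $\eta>0$ so small that, before $\tau$, the functions $G$, $\chi B$, $\chi v$, $\chi\nabla_xv$ and their first two $\theta$-derivatives are $O(s^{0.01})$. Since $\PP(\tau\le e^{1/C_\alpha}s)=O(s^{-\infty})$, we may stop all processes and integrals at $\tau$.

Divide $[s,e^{1/C_\alpha}s]$ into $O(s^{1/3})$ blocks of length at most $s^{2/3}$. On a block starting at $s'$, let $\mathsf e_t(\theta)=\Theta_{s',t}(\theta)-\theta+\bar G(\theta)\int_{s'}^t\alpha_u\,du$. Then
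\begin{align*}
\mathsf e_t(\theta)={}&\int_{s'}^t\alpha_u\big(\bar G(\theta)-G(X_u,\theta)\big)\,du+\int_{s'}^t\alpha_u\big(G(X_u,\theta)-G(X_u,\Theta_{s',u}(\theta))\big)\,du\\
&+\int_{s'}^t\alpha_u(\chi B)(X_u,\Theta_{s',u}(\theta))\,dW_u .
\end{align*}
We measure processes by the $L^p$ norm of their supremum over the block. The BDG inequality and Gronwall's lemma show that $\Theta_{s',\cdot}(\theta)-\theta$ and $D\Theta_{s',\cdot}(\theta)-I$ are $O(s^{-1/3+0.01})$ in this norm. They also show that $\Theta_{s',\cdot}$ and $D\Theta_{s',\cdot}$ are Lipschitz in $\theta$ in this norm, with bounded constants.

It follows that the second and third terms, and their $\theta$-derivatives, are $O(s^{-2/3+0.02})$. The same bound holds for the first term, by It\^o's formula for $\alpha_u\chi(\theta)v(X_u,\theta)$ with $\theta$ fixed. Hence $\mathsf e$ and $D\mathsf e$ are $O(s^{-0.64})$, and their increments are at most
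\[
K\min\big(s^{-0.64},|\theta-\theta'|\big)\le Ks^{-0.6}|\theta-\theta'|^{1/16}.
\]
They vanish outside the support of $\chi$. For $p>16k$, Kolmogorov's criterion gives $\big\|\sup_t\norm{\mathsf e_t}_{C^1}\big\|_p\le Ks^{-0.6}$. So, outside an event of probability $O(s^{-\infty})$, we have $\sup_t\norm{\mathsf e_t}_{C^1}\le s^{-7/12}$ on every block.

On that event $\Theta_{s',t}$ is within $Ks^{-7/12}$ of $\varphi_u$ in $C^1$, where $u=\int_{s'}^t\alpha=O(s^{-1/3})$. Both $\norm{D\varphi_u-I}_\infty$ and the Lipschitz constant of $D\varphi_u$ are $O(u)$. Composing the blocks and applying the discrete Gronwall lemma, first to the maps and then to their derivatives, gives a total error of at most $Ks^{1/3}s^{-7/12}=Ks^{-1/4}$. The constants depend on $X$ only through its moment bounds, so they do not depend on $C_0$. \qed

\end{document}
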